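\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array}

\newcommand{\e}{\varepsilon}
\renewcommand{\O}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\PG}{{\rm P}\Gamma}
\newcommand{\Out}{{\rm Out}}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremm}{Theorem}
\renewcommand{\thetheoremm}{\Alph{theoremm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title[Intersections of Sylow normalisers]{On the intersections of Sylow normalisers \\ in almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

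\begin{abstract}
Let $G$ be a finite almost simple group, let $H$ be a Sylow $p$-subgroup and put $N=N_G(H)$. Completing work of Zenkov, Burness and Huang determined the least number of conjugates of $H$ with trivial intersection. They asked for the corresponding number $b(G,N)$ and suggested that it is at most $4$. We prove this, and we show that $b(G,N)\leqs 3$ outside one explicit family with socle ${\rm L}_2(q)$. We determine $b(G,N)$ exactly for all but finitely many $G$. We also show that every finite group has four Sylow $p$-normalisers whose intersection lies in the $p$-soluble radical.
\end{abstract}

\maketitle

\section{Introduction}

For a core-free subgroup $H$ of a finite group $G$, the \emph{base size} $b(G,H)$ is the least number of conjugates of $H$ with trivial intersection. When $H$ is a Sylow $p$-subgroup, the bound $b(G,H)\leqs 3$ is due to Passman \cite{Pass} for $p$-soluble groups and to Zenkov \cite{Z} in general. Mazurov and Zenkov \cite{MZ} showed that $b(G,H)=2$ if $G$ is simple. For almost simple groups, Zenkov \cite{Z} found the exact value outside certain families in odd characteristic, and Burness and Huang recently settled the remaining cases.

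\begin{theorem}[{\cite[Theorem A]{BH}}]\label{t:bh}
Let $G$ be almost simple and let $H\ne 1$ be a Sylow $p$-subgroup of $G$. Then $b(G,H)=2$, except that $b(G,H)=3$ in the following cases:
\begin{itemize}
\item[{\rm (i)}] $p=3$ and $G={\rm P\O}_8^+(3).C_3$ or ${\rm P\O}_8^+(3).S_3$;
\item[{\rm (ii)}] $p=2$ and $G$ is ${\rm L}_2(9).2^2$, ${\rm PGL}_2(q)$ with $q\geqs 7$ a Mersenne prime, ${\rm L}_n(2).2$ with $n\geqs 4$, $\O_n^+(2).2$ with $n\geqs 8$, $F_4(2).2$, $E_6(2).2$, or a group ${\rm L}_3(4).2$ or ${\rm L}_3(4).2^2$ containing an involutory graph automorphism.
\end{itemize}
\end{theorem}

In this paper we replace $H$ by its normaliser $N$. Thus we study the base size of $G$ acting by conjugation on its Sylow $p$-subgroups. This problem is posed in \cite[Remark 8]{BH}, where it is suggested that $b(G,N)\leqs 4$ always holds.

Work since \cite{BH} has dealt with nilpotent subgroups and with several primes at once \cite{BH2,HLRS}. There are also bounds for soluble maximal subgroups \cite{Bur21}, for soluble subgroups of sporadic groups \cite{Bur23}, and for five soluble subgroups \cite{Five}. These do not answer the question, since $N$ need not be soluble or maximal. For instance, $N={\rm AGL}_1(p)\times S_{p-1}$ when $G=S_{2p-1}$.

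Our first result proves the suggested bound and identifies the cases of equality.

\begin{theoremm}\label{t:A}
Let $G$ be almost simple with socle $G_0$, let $H\ne 1$ be a Sylow $p$-subgroup of $G$ and set $N=N_G(H)$. Then $b(G,N)\leqs 4$. Equality holds if and only if $G_0\cong{\rm L}_2(q)$ with $q$ a power of $p$, the index $|G:G_0|$ is prime to $p$, and $G$ contains a non-trivial field automorphism.
\end{theoremm}

Outside this family, then, the three Sylow subgroups provided by Theorem \ref{t:bh} can be chosen so that even their normalisers intersect trivially. The next result strengthens the assertion $b(G,H)=2$ in the same way. Together with Theorem \ref{t:A}, it gives the exact value of $b(G,N)$ for all but finitely many groups.

\begin{theoremm}\label{t:B}
There is an absolute constant $c$ with the following property. In the setting of Theorem \ref{t:A}, if $|G|>c$ then $b(G,N)>2$ if and only if one of the following holds:
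\begin{itemize}
\item[{\rm (i)}] $(p,G)$ is listed in Theorem \ref{t:bh};
\item[{\rm (ii)}] $G_0$ is of Lie type in characteristic $p$ and $N\ne H$, excluding the case where $G_0=\O_8^+(2^f)$ with $f\geqs 2$ a power of $2$, $|G:G_0|=3f$ and $G/G_0$ projects onto the group of field automorphisms;
\item[{\rm (iii)}] $G=S_{2p-1}$;
\item[{\rm (iv)}] $G_0={\rm L}_2(q)$, $p$ is odd and prime to $|G:G_0|$, and either $p\mid q+1$ and ${\rm PGL}_2(q)\leqs G$, or $p\mid q-1$ and ${\rm PGL}_2(q)<G$.
\end{itemize}
\end{theoremm}

Finally, we remove the hypothesis that $G$ is almost simple.

\begin{theoremm}\label{t:C}
Let $G$ be any finite group, let $N$ be the normaliser of a Sylow $p$-subgroup and let $R$ be the largest normal $p$-soluble subgroup of $G$. Then $N\cap N^x\cap N^y\cap N^z\leqs R$ for some $x,y,z\in G$.
\end{theoremm}

\begin{remk}
We do not compute the constant $c$. So for finitely many groups we show that $b(G,N)\in\{2,3\}$ without deciding between these values. No condition on $|G|$ is needed in defining characteristic (Proposition \ref{p:def2}).
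\end{remk}

\begin{remk}
By Theorem \ref{t:A}, four conjugates are needed in Theorem \ref{t:C}. Moreover $R$ cannot be replaced by the core of $N$, even if more conjugates are allowed. To see this, let $L=C_s^k{:}C_p$ be a Frobenius group in which $C_p$ acts by scalars, and let $G=V{:}L$, where $V$ is the augmentation ideal of a group algebra of $L$ over a finite field of coprime characteristic. Here $N$ is core-free. Any $k$ Sylow $p$-subgroups of $L$ generate a proper subgroup, which has a non-zero fixed vector in $V$. Hence $b(G,N)>k$.
\end{remk}

Our proofs use Theorem \ref{t:bh}, the probabilistic method of Liebeck and Shalev \cite{LSh}, and a theorem of Guest and Spiga \cite{GS} on regular cycles. For most classical groups we prove Theorem \ref{t:A} by constructing a base, which avoids a separate treatment of small fields. We use no machine computation, although several of the cited results do.

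\medskip
\noindent\textbf{Notation.} We name simple groups as in \cite{BH}. In Sections \ref{s:prel}--\ref{s:B}, the symbols $G,G_0,H,N$ are as in Theorem \ref{t:A}, and
\[
A={\rm Aut}(G_0),\qquad P=H\cap G_0,\qquad N_0=N_{G_0}(P).
\]
If $G_0$ is of Lie type, it is defined over $\F_q$ with $q=r^f$ and $r$ prime, and $\tilde G$ is its group of inner-diagonal automorphisms. Data on individual groups are taken from \cite{Atlas}.

\section{Preliminaries}\label{s:prel}

\subsection{Bases}

Let $M$ be a subgroup of $A$ not containing $G_0$. Let $\O$ be the set of cosets of $M$ in $G_0M$ and write $b(M)=b(G_0M,M)$. Since $G_0$ is transitive on $\O$, we have $b(G,N)\leqs b(M)$ whenever $N\leqs M$. This applies to $M=N_A(P)$ if $P\ne 1$.

Write $\fpr(X)$ for the proportion of points of $\O$ fixed by $X$, and put
\[
\Qh_k(M)=\sum_X\fpr(X)^{k-1},
\]
where $X$ runs over the subgroups of $M$ of prime order. The union bound gives the following standard fact \cite{LSh}.

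\begin{lem}\label{l:prob}
If $\Qh_k(M)<1$ then $b(M)\leqs k$. A subgroup $K\leqs G_0M$ has a regular orbit on $\O$ if the sum of $\fpr(X)$ over its subgroups $X$ of prime order is less than $1$.
\end{lem}

If $G_0\leqs L\trianglelefteq G_0M$ then $\fpr(x)=|x^L\cap M|/|x^L|$. So classes of size at least $b$, which contain at most $a$ elements of $M$ in total, contribute at most $a^kb^{1-k}$ to $\Qh_k(M)$. Since $x^L\subseteq Lx$, the $L$-classes of size at least $b$ also contribute at most
\begin{equation}\label{e:crude}
|M:M\cap L|\cdot|M\cap L|^k\,b^{1-k}.
\end{equation}

The next lemma is a version of the familiar reduction of Sylow intersection problems to regular orbits on a normal subgroup, as in \cite{Pass}.

\begin{lem}\label{l:comm}
Let $K=M\cap M^g$. If $S\trianglelefteq M$ and $K\cap S=1$, then $M\cap M^g\cap M^{gx}=C_K(x)$ for all $x\in S$. In particular, $b(M)\leqs 3$ if some $x\in M$ commutes with its $M$-conjugates and $C_M(x)$ has a regular orbit on $\O$.
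\end{lem}

\begin{proof}
The intersection is $K\cap K^x$. If $y$ lies in it, then $xyx^{-1}y^{-1}\in K\cap S=1$. For the second statement, take $S=\la x^M\ra\leqs C_M(x)$.
\end{proof}

\begin{lem}[{\cite[Theorems 1.1 and 1.2]{GS}}]\label{l:gs}
In an almost simple primitive group with socle of Lie type, every cyclic subgroup has a regular orbit, unless the action is the natural action of $A_k$ or $S_k$ with $k\in\{5,6,8\}$.
\end{lem}

A regular orbit on a system of blocks lifts to a regular orbit on points. So the lemma applies to the action on $\O$ whenever $G_0$ is of Lie type and is not isomorphic to an alternating group.

\subsection{Sylow subgroups}

The following observation is well known (compare \cite{Alp}).

\begin{lem}\label{l:J}
Let $p$ be odd and let $R\leqs S_m$ be a $p$-group. Let $J$ be the permutation module $(C_{p^a})^m$, or its sum-zero submodule with $(m,p^a)\ne(3,3)$. Then $J$ contains every abelian normal subgroup of $J{:}R$, so it is characteristic.
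\end{lem}

\begin{proof}
If such a subgroup contains an element with image $y\ne 1$ in $R$, then $(y-1)^2J=0$. But $y$ has a cycle of length at least $3$. Let $e_1$ be a basis vector in this cycle. Then $(y-1)^2$ does not kill $e_1$, nor $e_1-e_j$ with $e_j$ outside the cycle. It does not kill $(y-1)e_1$ unless the cycle has length $3$ and $p^a=3$.
\end{proof}

\begin{lem}[\cite{CF,Kon}]\label{l:two}
Let $p=2$ and let $G_0$ be of Lie type with $q$ odd. Then $N_0=P$, except in the following cases, where $t(k)$ is the number of ones in the binary expansion of $k$.
\begin{itemize}
\item[{\rm (i)}] $G_0={\rm PSp}_{2l}(q)$, $l\geqs 1$, $q\equiv\pm3\pmod 8$. Here $N_0/P\cong C_3^{t(l)}$ and $C_{G_0}(P)\leqs P$.
\item[{\rm (ii)}] $G_0={\rm L}_n^\e(q)$, $n\geqs 3$. Here $|N_0:P|=((q-\e)_{2'})^{t(n)-1}/(n,q-\e)_{2'}$.
\item[{\rm (iii)}] $G_0=E_6^\e(q)$, where $|N_0:P|$ divides $(q-\e)_{2'}$, or $G_0={}^2G_2(q)$, where $|N_0|=168$.
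\end{itemize}
\end{lem}

\subsection{Conjugacy classes}

Class sizes in groups of Lie type are taken from \cite[Chapter 3]{BG} and \cite[Proposition 2.11]{BT}. In particular we have the following bounds. Here and below we regard $G_2(2)'$ and ${}^2G_2(3)'$ as ${\rm U}_3(3)$ and ${\rm L}_2(8)$.

\begin{lem}\label{l:class}
Let $x\in A$ have prime order and define $\beta$ as in Table \ref{tab:beta}. Then $|x^{G_0}|>q^\beta/3$. If $G_0\ne{}^2F_4(2)'$ is exceptional, then $|x^{G_0}|>(q-1)q^{\beta-1}$.
\end{lem}

\begin{table}[ht]
\[
\begin{array}{c}
\begin{array}{l|ccccc}
G_0&{\rm L}_2&{\rm L}_4^\e&{\rm L}_n^\e\ (n\ne2,4)&{\rm PSp}_n\ (n\geqs4)&{\rm P\O}_n^\e\ (n\geqs 7)\\ \hline
\beta&3/2&5&2n-2&n&n-1
\end{array}\\[5mm]
\begin{array}{l|ccccccccc}
G_0&{}^2B_2&{}^2G_2&G_2&{}^3D_4&{}^2F_4&F_4&E_6^\e&E_7&E_8\\ \hline
\beta&3&4&6&10&11&16&22&34&58
\end{array}
\end{array}
\]
\caption{The exponent $\beta$}\label{tab:beta}
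\end{table}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

If $N=H$ then Theorem \ref{t:bh} gives $b(G,N)\leqs 3$. This covers $p=2$ when $G_0={}^2F_4(2)'$ or $A_n$ with $n\geqs 6$. In the other cases we treat $A_5$ and $A_6$ as groups ${\rm L}_2(q)$, taking $A_5={\rm L}_2(4)$ if $p=2$ and $A_5={\rm L}_2(5)$ otherwise.

\subsection{Alternating and sporadic groups}

\begin{prop}\label{p:alt}
Let $G_0=A_n$ with $n\geqs 7$ and let $p$ be odd. Then $b(G,N)\leqs 3$. Moreover $b(G,N)=2$ if $p\geqs 5$ and $n\geqs 2p$, or if $p=3$ and $n\geqs 24$.
\end{prop}

\begin{proof}
Write $n=mp+w$ with $0\leqs w<p$. By Lemma \ref{l:J}, $N\leqs M=({\rm AGL}_1(p)\wr S_m)\times S_w$. This is the stabiliser of a configuration of $m$ disjoint affine lines $V_1,\dots,V_m$ over $\F_p$ and a remaining set $W$. An automorphism of a line that fixes two points is trivial.

\case{Case 1. $p=3$.} By \cite[Theorem 2]{BGL}, there are three partitions of a $3m$-set into triples with trivial joint stabiliser if $m\geqs 3$, and two suffice if $m\geqs 8$. For $m=2$, the partitions $123|456$, $124|356$, $125|346$ have joint stabiliser $\la(1,2)\ra$. If $w>0$, interchange the point $1$ with a point of $W$ in the last configuration. The joint stabiliser now fixes $1$ and every point of $W$, and it preserves the original partitions. So it is trivial.

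\case{Case 2. $p\geqs 5$ and $m\geqs 2$.} Let $V_i=\{(i-1)p+1,\dots,ip\}$ and $V_i'=V_i+(p-2)$, working modulo $n$. Then $|V_i\cap V_i'|=2$. Put $I_i=V_i'\cap V_{i+1}$ for $i<m$, and also $I_m=V_m'\cap V_1$ if $w=0$. These sets have size $p-2\geqs 3$. Whatever affine structures are used, $I_i$ contains the midpoint of $V_i\cap V_i'$ in $V_i'$ and the midpoint of $V_{i+1}\cap V_{i+1}'$ in $V_{i+1}$. Choose the structures on the $V_i'$ so that these two midpoints differ for $i=1$ and agree for all other $i$. Let $K$ be the joint stabiliser of the two configurations.

If $w=0$ then $K$ permutes the $I_i$, so it fixes $I_1$. If $w>0$ then $V_1$ is the only line of the first configuration that meets $W'$, and $V_m'$ is the only line of the second that meets $W$. So $K$ fixes $V_1$, $V_1'$, $V_2$ and $V_2'$ in turn. In both cases $K$ fixes the two distinct midpoints in $I_1$, and hence fixes $V_1'$ and $V_2$ pointwise. Passing along the overlaps, $K$ fixes every line pointwise. The lines cover all but at most one point, so $K=1$.

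\case{Case 3. $p\geqs 5$ and $m=1$.} Let $x\in M$ be a $p$-cycle. If $w=0$ then $C_M(x)$ has prime order, so it has a regular orbit on $\O$. Otherwise take a line $V_1'$ meeting $V_1$ in $\max\{2,p-w\}$ points. An element of $C_M(x)=C_p\times S_w$ that preserves this line fixes $V_1$ pointwise, and hence $V_1'$ too. So it is trivial. Now apply Lemma \ref{l:comm}.
\end{proof}

\begin{prop}
If $G_0$ is sporadic then $b(G,N)\leqs 3$.
\end{prop}

\begin{proof}
For soluble $N$ this is \cite[Theorem 1]{Bur23}. By \cite{Atlas,Wil}, if $N$ is insoluble then $(G_0,p)$ is one of
\[
({\rm HN},7),\ ({\rm Fi}_{23},7),\ ({\rm J}_4,5),\ ({\rm J}_4,7),\ (\mathbb{B},11),\ (\mathbb{M},11),\ (\mathbb{M},17),\ (\mathbb{M},19).
\]
For ${\rm Fi}_{23}$, the group $N=7{:}6\times S_5$ has $551$ elements of prime order, and every non-trivial class has size at least $31671$. For ${\rm HN}$ we have $|N|\leqs 5040$ and the class sizes exceed $10^6$. In the other cases $|N|\leqs 72600$ and the class sizes exceed $10^9$. Hence $\Qh_3(N)<1$.
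\end{proof}

\subsection{Defining characteristic}\label{ss:def}

Suppose $p=r$. Write $A=\tilde G{:}\Sigma$, where $\Sigma$ is the standard group of field and graph automorphisms \cite[Theorem 2.5.1]{GLS}. Then $N_A(P)=P{:}D$, where $D=T{:}\Sigma$ and $T$ is a Cartan subgroup of $\tilde G$. The group $D$ is the intersection of $N_A(P)$ with the normaliser of the opposite unipotent subgroup.

\begin{prop}
Theorem \ref{t:A} holds if $p=r$.
\end{prop}

\begin{proof}
\emph{Case 1. $G_0={\rm L}_2(q)$.} Here $G\trianglelefteq A$, and the stabiliser in $A$ of the points $\infty,0,1$ of the projective line is $\Sigma$. If $p\nmid|G:G_0|$ then $N$ is a point stabiliser. So $b(G,N)=3$ if $G\cap\Sigma=1$, and otherwise $b(G,N)=4$, a base being $\{\infty,0,1,\omega\}$ for a primitive element $\omega$.

Now let $H=P\la\sigma\ra$ with $1\ne\sigma\in\Sigma$. Then $N\leqs PT_0\Sigma$, where $T_0=C_T(\sigma)$. The cyclic group $T/T_0$ has order at least $q^{1/2}+1$, so $\Sigma$ acts faithfully on it. Thus $\Sigma\cap N^t=1$ for a generator $t$ of $T$. So $N^t$ and two conjugates of $N$ fixing $0$ and $1$ intersect trivially.

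\case{Case 2. $G_0\ne{\rm L}_2(q)$.} By Lemma \ref{l:comm} it suffices to find $u\in P$ with $C_D(u)=1$. Let $P_2$ be the subgroup of $P$ defined by the non-simple positive roots. The group $T$ acts regularly on the elements of $P/P_2$ whose coordinates are all non-zero, and $\Sigma$ fixes the coset $Y$ whose coordinates are all $1$. So we need a regular orbit of $\Sigma$ on $Y$.

An element $\sigma\in\Sigma$ of prime order $s$ fixes at most $|C_{P_2}(\sigma)|$ points of $Y$. The proportion of fixed points is bounded as follows.
\begin{itemize}
\item For a field or graph-field automorphism it is at most $|P_2|^{1/s-1}\leqs 2^{1-s}$.
\item For a graph involution it is at most $1/q$. In type $A_2$ there is one fixed point if $q$ is odd and none if $q$ is even. In other types $\sigma$ moves a non-simple root.
\item In type $D_4$ it is at most $q^{-2}$ and $q^{-4}$ for graph automorphisms of order $2$ and $3$, respectively.
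\end{itemize}
We sum over the subgroups of prime order. If $\Sigma$ is cyclic, the sum is less than $1/2+1/3$. If $\Sigma=C_f\times C_2$ with $f$ even, it is at most $2|P_2|^{-1/2}+1/q+1/3$, and the last term can be omitted when $f=2$. This is less than $1$ unless $G_0={\rm L}_3(4)$. If $\Sigma=C_f\times S_3$, the graph automorphisms contribute at most $3q^{-2}+q^{-4}$, and for $f>1$ the others contribute at most $(f+7)q^{-4}$. Again the sum is less than $1$.

Finally let $G_0={\rm L}_3(4)$, so $\Sigma=C_2^2$. If $G$ projects onto $\Sigma$ then $N=H$. Otherwise only one involution of $\Sigma$ is relevant, and it fixes at most half of $Y$.
\end{proof}

For the rest of this section, $G_0$ is of Lie type and $p\ne r$.

\subsection{Two special types of prime}

\begin{prop}\label{p:cop}
If $p\nmid|G_0|$ then $\Qh_3(N)<1$, and $\Qh_2(N)\to0$ as $|G|\to\infty$.
\end{prop}

\begin{proof}
Here $H$ is generated by a field automorphism and $q\geqs 2^p$. If $\sigma\in H$ has order $p$, then
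\[
|N\cap G_0|\leqs|C_{G_0}(\sigma)|<q^{\delta/p},
\]
where $\delta$ is the degree in $q$ of the order formula for $G_0$. Since $p\mid q^{p-1}-1$, we have $p\geqs n+2$, $n+3$ and $n+1$ for ${\rm L}_n^\e(q)$, ${\rm PSp}_n(q)$ and ${\rm P\O}_n^\e(q)$, respectively. Likewise $p\geqs 11$ in types $F_4$ and $E_l$, and $p\geqs 5$ unless $G_0={}^2B_2(q)$.

It follows that $2\delta/p\leqs\beta-1/4$, unless $(G_0,p)=({}^2B_2(q),3)$ or $({}^3D_4(q),5)$. So \eqref{e:crude} and Lemma \ref{l:class} give
\[
\Qh_3(N)\leqs 9|\Out(G_0)|q^{-\beta/2-3/8}<1,\qquad \Qh_2(N)\leqs 3|\Out(G_0)|q^{-1/4}\to0.
\]

In the two excluded cases, \eqref{e:crude} and the second bound in Lemma \ref{l:class} still give $\Qh_3(N)<1$. The group $N$ contains $O(q^{\beta/p})$ long root elements (involutions, for ${}^2B_2(q)$). The other relevant classes have size $\gg q^4$ and $\gg q^{14}$, respectively, apart from the generators of $\la\sigma\ra$ in the Suzuki case, where $\fpr(\sigma)=|\sigma^{G_0}|^{-1}$. Hence $\Qh_2(N)\to0$.
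\end{proof}

\begin{prop}\label{p:2}
If $p=2$ and $q$ is odd, then $b(G,N)\leqs 3$.
\end{prop}

\begin{proof}
We may assume $N\ne H$. Then Theorem \ref{t:bh} provides $g$ such that $K=N\cap N^g$ has odd order. It is enough to show that $K$ has a regular orbit on $G/N$.

If $N_0=P$ then $K$ embeds in $\Out(G_0)$. Outside the cases of Lemma \ref{l:two}, $K$ is therefore cyclic and Lemma \ref{l:gs} applies, unless $G_0={\rm P\O}_8^+(q)$. In that case $|K|\leqs 3f$, $|P|\leqs 16(q+1)^4$ and the relevant classes have size greater than $q^{14}/5$, so Lemma \ref{l:prob} applies. We turn to the three cases of Lemma \ref{l:two}.

In case (i) with $f=1$, the group $K$ is abelian and acts faithfully and coprimely on $P$. So it has a regular orbit on $P$, and we use Lemma \ref{l:comm}. If $f>1$ then $q\geqs 27$, $|K|\leqs 3^lf$ and $|N_0|\leqs 48^l/4$. Elements of odd prime order have classes of size greater than $q^{2l}/3$. So the sum in Lemma \ref{l:prob} is less than $f(144/q^2)^l<1$.

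In case (ii), $P$ preserves a decomposition of the natural module into $t=t(n)$ summands. It is centralised by the scalars on these summands and by a group of field automorphisms of order $f_{2'}$. So $C_A(P)$ has $2$-power index in $N_A(P)$. By a theorem of Glauberman \cite{Gl}, $C_A(P)$ has a normal $2$-complement $C$. Thus $C$ contains every element of odd order in $N_A(P)$, and $|C|\leqs((q+1)/2)^{t-1}f$. The relevant classes have size greater than $q^{2n-2}/2$. The sum in Lemma \ref{l:prob} is therefore at most $2|C|^2q^{2-2n}$, which is less than $1$ and tends to $0$ as $|G|\to\infty$.

In case (iii) we have $|N_0|\leqs 2^7(q+1)^6$ or $|N_0|=168$. So $\Qh_3(N_A(P))<1$ by \eqref{e:crude} and Lemma \ref{l:class}.
\end{proof}

From now on in this section, $p$ is odd and divides $|G_0|$.

\subsection{Exceptional groups}

\begin{prop}\label{p:ex}
If $G_0$ is exceptional then $b(G,N)\leqs 3$.
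\end{prop}

\begin{proof}
Let $e$ be the order of $q$ modulo $p$. By \cite[Theorems 5.14 and 8.4]{Mal}, $N_0$ normalises a Sylow $e$-torus, unless $G_0=G_2(q)$ or ${}^2F_4(q)'$ with $P=3^{1+2}$, when $|N_0|\leqs 432$. The orders of these torus normalisers are given in \cite{BMM}. For $(q,p)=(2,3)$, and for ${}^2E_6(4)$ with $p=5$, we also use the fact that $N_0$ normalises a Sylow $p$-subgroup of the relative Weyl group. This gives $|N_0|=3^6\cdot 8$, $3^{11}\cdot 8$, $3^{13}\cdot 16$ for $E_6(2)$, $E_7(2)$, $E_8(2)$, and $|N_0|\leqs 5^6\cdot 40$ for ${}^2E_6(4)$.

By \eqref{e:crude} and Lemma \ref{l:class}, it suffices to have
\[
|\Out(G_0)|\,|N_0|^3<(q-1)^2q^{2\beta-2}.
\]
Substituting the above orders, this leaves the following pairs $(G_0,p)$.
\begin{itemize}
\item[(a)] $p=13$ and $G_0={}^2B_2(8)$, $G_2(3)$, ${}^3D_4(2)$ or ${}^2F_4(2)'$.
\item[(b)] $p=7$ and $G_0=F_4(2)$, $E_6(2)$ or ${}^3D_4(q)$ with $q\leqs 4$; also $({}^3D_4(3),13)$ and $({}^2F_4(2)',5)$.
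\item[(c)] The pairs in Table \ref{tab:ex}.
\end{itemize}
In (a), $C_A(P)$ is cyclic, so Lemmas \ref{l:comm} and \ref{l:gs} apply. In (b), $N_A(P)$ is a soluble non-parabolic maximal subgroup of $A$, so it has base size $2$ by \cite[Corollary 5]{Bur21}.

In (c), let $D$ be a Hall $p'$-subgroup of the soluble group $N_A(P)$. By Theorem \ref{t:bh}, some $N\cap N^g$ is conjugate into $D$, so it suffices to show that $D$ has a regular orbit. Suppose $D$ has at most $i_0$ subgroups of prime order inside $G_0$ and at most $i_1$ outside, and that these have at least $b_0$ and $b_1$ conjugates under $G_0$, respectively. Each such subgroup has at most $|P|i_j$ of its $G_0$-conjugates in $N_A(P)$. So the sum in Lemma \ref{l:prob} is at most $|P|(i_0^2/b_0+i_1^2/b_1)$. This is less than $1$ in each row of the table.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{llllllll}\hline
G_0&p&|P|&N_0/P&i_0&b_0&i_1&b_1\\ \hline
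G_2(4)&3&27&SD_{16}&5&4095&16&20800\\
G_2(4)&5&25&D_{12}&8&2080&12&20800\\
{}^3D_4(2)&3&81&2^2&3&819&0&-\\
{}^2F_4(2)'&3&27&D_8&5&1755&0&-\\
F_4(2)&3&729&2^3&7&69615&8&2^{26}\\
F_4(2)&5&25&4.S_4&11&69615&96&2^{26}\\
{}^2E_6(2)&3&3^9&2^2&3&3968055&4&2^{24}\\ \hline
\end{array}
\]
\caption{Case (c) of Proposition \ref{p:ex}}\label{tab:ex}
\end{table}

\subsection{Classical groups}\label{ss:class}

We first dispose of some small cases.

\begin{prop}\label{p:small}
We have $b(G,N)\leqs 3$ if $G_0={\rm L}_2(q)$, or $G_0={\rm L}_3^\e(q)$ with $p=(q-\e)_3=3$, or $(G_0,p)=({\rm U}_4(2),5)$ or $(\O_8^+(2),7)$.
\end{prop}

\begin{proof}
For ${\rm L}_2(q)$, the group $N$ normalises a cyclic torus of order $q\pm1$ that is self-centralising in $A$. For ${\rm U}_4(2)$ we have $C_A(P)=C_{10}$. In both cases we apply Lemmas \ref{l:comm} and \ref{l:gs}, noting that for $A_5$ and $A_6$ the actions of $A$ are primitive of degree $10$ and $36$.

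For $\O_8^+(2)$ we have $C_A(P)=C_7\times S_3$. Its three involutions have fixed point ratio $1/120$, and its other two subgroups of prime order have smaller ratios. So Lemmas \ref{l:prob} and \ref{l:comm} apply.

For ${\rm L}_3^\e(q)$ we have $|N_0|=72$, and \eqref{e:crude} gives $\Qh_3(N_A(P))<1$ if $q\geqs 11$. If $q\in\{5,7\}$ then $N_A(P)={\rm AGL}_2(3)$ has $45$ subgroups of order $2$ and $40$ of order $3$, each with at least $525$ conjugates. If $q=4$ then $N_A(P)={\rm AGL}_2(3)\times 2$. Its subgroups of prime order fall into families of sizes $9,10,36,36,12,28$, whose members have at least $315,280,360,1008,336,960$ conjugates, respectively. In each case $\Qh_3(N_A(P))<1$.
\end{proof}

Now exclude these cases, together with ${\rm L}_3(2)\cong{\rm L}_2(7)$, ${\rm L}_4(2)\cong A_8$ and ${\rm U}_4(2)\cong {\rm PSp}_4(3)$, which have been covered for every $p$. Let $V$ be the natural module, of dimension $n$, with $n\geqs 7$ in the orthogonal case. Let $I(V)$ be the isometry group and $\PG(V)$ the projective group of semisimilarities. In the linear case the form is zero and all subspaces count as non-degenerate.

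Let $d$ be the order of $\e q$ modulo $p$ if $G_0={\rm L}_n^\e(q)$, and twice the order of $q^2$ modulo $p$ otherwise. A \emph{block} is a non-degenerate $d$-space $B$ such that $p$ divides $|I(B)|$. Any two blocks are isometric. A Sylow $p$-subgroup of $I(B)$ is cyclic and spans a $d$-dimensional algebra $E$, which is a field or a product of two fields. We call $E$ a \emph{structure} on $B$. The group $C=E\cap I(B)$ is cyclic of order $q^d-\e^d$ or $q^{d/2}\pm1$. We need two elementary facts.
\begin{itemize}
\item[(E1)] The similarities in $E$ form a cyclic group modulo scalars. (In the split symplectic and orthogonal cases $d/2$ is odd, and $(t,\lambda t^{-1})\mapsto t^2/\lambda$ embeds this group in $\F_{q^{d/2}}^\times$.)
\item[(E2)] $C$ generates $E$ as a ring, unless $B$ is a symplectic or orthogonal plane with $q=4$ and $p=3$.
\end{itemize}

A \emph{frame} is a decomposition $V=V_1\perp\dots\perp V_m\perp W$, where each $V_i$ is a block with a structure $E_i$ and $W$ contains no block. Here $w=\dim W\leqs d$, with equality only if $W$ is orthogonal of the type opposite to $V_1$. All frames are conjugate under $I(V)$.

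By \cite{Weir}, a Sylow $p$-subgroup of $I(V)$ is an extension of $\prod_iO_p(C_i)$ by a Sylow $p$-subgroup of $S_m$, for some frame. Let $J$ be the subgroup of $P$ that corresponds to this base group. By Lemma \ref{l:J},
\[
N\leqs N_A(P)\leqs M:=N_A(J).
\]
By considering the eigenspaces of $J$, we see that $M\cap\PG(V)$ is the stabiliser of the frame.

A \emph{link} from a non-degenerate space $W$ to a block $B$ is an injective linear map $\varphi\colon W\to B$ whose graph $W'\leqs B\perp W$ is isometric to $W$. In that case $(W')^\perp$ is a block, and it is the graph of a surjective map $B\to W$.

\begin{lem}\label{l:link}
Suppose $V$ has a non-zero form, $(p,q)\ne(3,2)$, and $d\geqs 4$ if $V$ is orthogonal. Let $W$ be a block, or a non-degenerate space containing no block. Then there is a link from $W$ to a block $B$, unless $B$ and $W$ have types ${\rm O}_4^-(2)$ and ${\rm O}_2^-(2)$.
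\end{lem}

\begin{proof}
Write $Q_W$ and $Q_B$ for the forms. We need $Q_W+Q_B\circ\varphi$ to be isometric to $Q_W$.

First suppose $W$ embeds isometrically in $B$, and $W$ is not orthogonal of odd dimension. Put $k=w$ in the unitary case and $k=w/2$ otherwise. Then $Q_W$ is the trace of a form $Q$ defined over $\F_{q^k}$. The traces $Q_a$ of the forms $aQ$ are isometric to $Q_W$ for all $a\in\F_{q^k}^\times$. If $q^k>2$, choose $a\ne0,-1$ and take $\varphi$ with $Q_B\circ\varphi=Q_a$. If $q^k=2$ then $w\leqs 2$ and $d\geqs 4$, and we map $W$ onto a totally singular subspace. This is possible unless $B$ has type ${\rm O}_4^-(2)$. In that case, for $Q_W=xy$, take $Q_B\circ\varphi=x^2$.

Next let $W=W_1\perp\la v\ra$ be orthogonal of odd dimension. Define $\varphi$ on $W_1$ as above, and map $v$ to a non-zero singular vector in $\varphi(W_1)^\perp$. Such a vector exists unless $\varphi(W_1)^\perp$ is an anisotropic plane. In that case $w\geqs 3$, and we choose $v$ so that $W_1$ has the other type.

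Finally, let $w=d$, with $W$ and $B$ of opposite types. By taking traces we may work with binary forms over a field of order $q^{d/2}\geqs 4$. By counting irreducible quadratics, there is some $c\ne0$ such that the family $x^2+bxy+cy^2$ has two anisotropic members. This family also has a split member, and the difference of any two distinct members is split. So for each type there are two forms of that type whose difference has the other type, as required.
\end{proof}

\begin{prop}\label{p:main}
Suppose $(p,q)\ne(3,2)$, and $d\geqs 4$ if $V$ is orthogonal. Then $b(M)\leqs 3$.
\end{prop}

\begin{proof}
Suppose first that $V=V_1$. Then $M$ normalises the torus $S$ in (E1), which is cyclic. The group $N_{\PG(V)}(S)/S$, extended by a duality in the linear case, acts on $S$ by the maps $t\mapsto t^{\pm r^i}$. Comparing $r^i\pm1$ with $|S|$ shows that this action is faithful; for unitary groups of odd dimension one can use Zsigmondy's theorem. For ${\rm Sp}_4(2^f)$, note also that ${}^2B_2(q)$ has no element of order $q^2+1$. Thus $C_A(S)=S$, and Lemmas \ref{l:comm} and \ref{l:gs} apply.

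Now assume $V\ne V_1$. Let $x$ act as a generator $t$ of $C_1$ on $V_1$ and trivially on the other summands. In the ambient algebraic group, $x$ is central in the connected centraliser of $J$. So $x$ commutes with its $M$-conjugates. By Lemma \ref{l:comm}, it suffices to find a second frame whose stabiliser in $C_M(x)$ is trivial.

\case{Step 1. The group $C_M(x)$.} For ${\rm Sp}_4(2^f)$, the root system of the centraliser of $x$ consists of long roots, so $C_M(x)\leqs\PG(V)$. The same containment holds for ${\rm P\O}_8^+(q)$. Indeed, $x$ has eigenvalue $1$ on $V$, while a lift of $x$ has no eigenvalue $\pm1$ on a half-spin module. This is because $t^{1\pm q}\ne1$ for $d=4$, and $t^{1\pm q\pm q^2}\ne1$ for $d=6$, where $q>2$.

Since $n\geqs 3$, an element of $C_M(x)\cap\PG(V)$ fixes $V_1$ and centralises $t$. By (E1) and (E2), these elements induce a cyclic subgroup $Z$ of $\PG(V_1)$. (In the exceptional case of (E2) we get $Z\leqs C_6<S_5$.) If $d=1$ then $Z=1$. In the linear case, a duality in $C_M(x)$ maps $V_1$ to the sum of the other summands.

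Suppose $d\geqs 2$. Then $Z$ has a regular orbit on the set of structures on $V_1$, by Lemma \ref{l:gs}. The same holds for any projective action of a subgroup of $Z$ on a block that is semilinearly equivalent to its action on $V_1$. Here the exceptions in Lemma \ref{l:gs} do not arise: when the relevant socle is alternating, either the cyclic group has prime order, or it has order $6$, $10$ or $15$ and the action has a primitive quotient of degree $10$, $36$ or $56$. Since $Z$ also fixes $E_1$, a block has more than $|Z|$ structures.

\case{Step 2. The second decomposition.} List the non-zero summands $V_1,\dots,V_m,W$ as $B_1,\dots,B_k$. The \emph{support} of a subspace is the set of $j$ such that its projection to $B_j$ is non-zero.

In the linear case let $B_1'=B_1$. For $i>1$, let $B_i'$ be the graph of a map $B_i\to B_1\oplus\dots\oplus B_{i-1}$ whose components are all injective. Then $B_i'$ has support $\{1,\dots,i\}$. No duality in $C_M(x)$ preserves the new decomposition, because $B_2\oplus\dots\oplus B_k$ is not a sum of its members.

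In the other cases put $L_1=B_1$. For $1\leqs i<k$, let $L_{i+1}$ be the graph of a link from $B_{i+1}$ to the block $L_i$, and let $B_i'$ be its orthogonal complement in $L_i\perp B_{i+1}$. Put $B_k'=L_k$. (The exception in Lemma \ref{l:link} is treated in Step 4.) Then $B_i'$ has support $\{1,\dots,i+1\}$ for $i<k$, and $B_k'$ has full support. Moreover $B_{k-1}'$ projects isomorphically onto $B_1$ and surjectively onto every $B_j$.

Let $Y$ be the stabiliser in $C_M(x)$ of the new decomposition. The supports are nested and $Y$ fixes $B_1$, so $Y$ fixes every $B_j$. It also fixes every $B_i'$, except that it may interchange $B_{k-1}'$ and $B_k'$ when $W=0$ and the form is non-zero. Let $Y_0$ be the subgroup of index at most $2$ that fixes every $B_i'$. Put $B'=B_1'$ in the linear case and $B'=B_{k-1}'$ otherwise. The projections are $Y_0$-equivariant. So an element of $Y_0$ that acts as a scalar on $B_1$, or on $B'$, acts as a scalar on $V$. In particular $Y_0$ embeds in $Z$.

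\case{Step 3. The structures.} Suppose $d\geqs 2$. By Step 1 there is a structure on $B'$ with trivial stabiliser in $Y_0$. If $Y\ne Y_0$, then the $Y$-orbit of this structure contains $|Y_0|\leqs|Z|$ structures on $B_k'$, and we give $B_k'$ a structure outside this orbit. Choose the remaining structures arbitrarily. The resulting frame has trivial stabiliser in $C_M(x)$.

If $d=1$ then $Y_0=1$, and it remains to arrange $Y=Y_0$ in the unitary case. Here $k=n\geqs 3$ and $q\geqs 4$. Let $u$ and $v$ be unit vectors spanning $L_{k-1}$ and $B_k$. Take $B_k'=\la au+v\ra$, where $a^{q+1}\notin\{0,1,-1\}$. Then $B_{k-1}'=\la u-a^qv\ra$. An element of $Y$ is linear and fixes $\la u\ra$ and $\la v\ra$. It could interchange these two lines only if $a^{2(q+1)}=1$, which is false.

\case{Step 4. The missing link.} Suppose $L_{k-1}$ and $W$ have types ${\rm O}_4^-(2)$ and ${\rm O}_2^-(2)$. Identify $L_{k-1}\perp W$ with the even subsets of $\{1,\dots,8\}$ modulo complementation, so that $W=\la\{1,2\},\{1,3\}\ra$. Take $B_k'=\la\{1,4\},\{4,5\}\ra$. Its orthogonal complement $B'$ consists of the even subsets of $\{2,3,6,7,8\}$. It has full support and projects onto $W$, so $Y=Y_0$ as before. Now $Y$ acts on $L_{k-1}$ as a subgroup of $C_5$ and fixes $\{4,5\}\in L_{k-1}\cap B_k'$. So it is trivial on $L_{k-1}$ and hence on every $V_i$. It also fixes $\{2,3\}\in W\cap B'$. Thus $|Y|\leqs 2$ and $Y$ is faithful on $B'$, so a suitable structure on $B'$ completes the proof.
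\end{proof}

\begin{prop}\label{p:orth}
Suppose $V$ is orthogonal, $d=2$ and $q\geqs 4$. Then $\Qh_3(N_A(P))<1$.
\end{prop}

\begin{proof}
Put $l=\lfloor n/2\rfloor$, so $m\in\{l-1,l\}$. Let $y$ be the order of a Sylow $p$-normaliser in $S_m$. Then
\[
|N_{\tilde G}(P)|\leqs a:=2^{n-l-1}(q+1)^ly.
\]
If $m=\sum_ia_ip^i$ in base $p$, then $y=\prod_i a_i!\,\big(p^{(p^i-1)/(p-1)}(p-1)^i\big)^{a_i}$. Hence $y\leqs(\max\{p,5\}/2)^m\leqs((q+1)/2)^l$.

Call an element \emph{small} if it is $A$-conjugate to a reflection or a long root element. In $N_A(P)\cap\PG(V)$ there are at most $l(q+1)+1$ reflections. A long root element in this group must interchange two planes, with $q$ even, and there are at most $l(l-1)(q+1)$ of these. Allowing for triality, $N_A(P)$ has at most $2l^2(q+1)$ small elements. By Lemma \ref{l:class} they contribute at most $72l^6(q+1)^3q^{2-2n}<1/7$.

Every other $\tilde G$-class of elements of prime order has size greater than $\kappa q^{2n-4}$, where $\kappa=2/5$ for odd $q$ and $\kappa=3/4$ for even $q$. By \eqref{e:crude} it suffices to show that
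\begin{equation}\label{e:orth}
|A:\tilde G|\,a^3\kappa^{-2}q^{8-4n}<6/7.
\end{equation}
If $l\geqs 8$, or $n\geqs 9$ is odd, we use $y\leqs((q+1)/2)^l$. The resulting bound decreases with $l$, since $(q+1)^6<q^8$. Otherwise we use $y\leqs l!$ for $q\geqs 7$, and the exact value of $y$ for $q\in\{4,5\}$. This gives \eqref{e:orth} unless $G_0=\O_8^+(4)$. The largest values of the left side occur for $\O_9(5)$, $\O_8^-(4)$, $\O_{10}^{\pm}(4)$ and $\O_{16}^\pm(4)$, where it is less than $0.80$, $0.69$, $0.67$ and $0.61$.

Let $G_0=\O_8^+(4)$. The groups ${\rm O}_2^\pm(4)\wr S_4$ have fewer than $5200$ elements of prime order. So the non-small inner automorphisms and graph involutions contribute less than $15600^3/(\kappa 4^{12})^2<0.03$. The remaining classes have size greater than $2.6\cdot10^8$. As $a\leqs 120000$, they contribute less than $0.31$ by \eqref{e:crude}.
\end{proof}

\begin{prop}
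Suppose $(p,q)=(3,2)$. Then $b(N_A(P))\leqs 3$.
\end{prop}

\begin{proof}
Each block is a plane over $\F_2$. Write $m=\sum_ia_i3^i$ in base $3$. The normaliser of a Sylow $3$-subgroup of $S_3\wr S_m$ is
\[
L=\prod_i(P_i{:}D_i)\wr S_{a_i},
\]
where $P_i$ is the wreath product of $i+1$ copies of $C_3$, and $D_i=C_2^{i+1}$ acts faithfully on $P_i/\Phi(P_i)$. Apart from triality, the group $N_A(P)$ is as follows.
\begin{itemize}
\item In the unitary case it is the image of $L\cap\Gamma{\rm U}_n(2)$ modulo scalars.
\item Otherwise it is $L\times\la z\ra$. Here $z$ is a graph involution in the linear case, $z$ is the reflection on $W$ if $V$ is orthogonal and $W\ne0$, and $z=1$ in the other cases.
\end{itemize}
Including triality for $\O_8^+(2)$ does not change the Sylow $2$-subgroup, or the fact that the Sylow $3$-subgroup is normal. So we may take $G=A$ and $N=N_A(P)=H{:}D$, where $D$ is a Sylow $2$-subgroup of $N$.

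For $i\geqs 1$ we have $|\Phi(P_i)|\geqs 9$, and $\Phi(P_i)$ contains the scalars of order $3$. So there are two elements of $P_i$ with trivial $D_i$-stabiliser modulo $\Phi(P_i)$ that lie in different $D_i$-orbits, even up to scalars. Let $x\in H$ have these as its components in the copies of $P_i$. Give $x$ the component $t\ne1$ in $P_0$ if $a_0=1$, and $(t,1)$ if $a_0=2$. Then $C_D(x)\leqs\la z,z'\ra$, where $z'$ is a transvection on the second plane if $a_0=2$ and $V$ is not unitary, and $z'=1$ otherwise.

Suppose $H\cap H^g=1$. Then $N\cap N^g\leqs D^u$ for some $u\in H$. By Lemma \ref{l:comm}, applied to $x^u$, we are done if $N^g$ contains no involution of the form $z$, $(z')^u$ or $z(z')^u$. Call these involutions \emph{bad}; as $u$ varies there are at most seven. If there are none, Theorem \ref{t:bh} completes the proof. So assume there is one, in which case $H=P$.

Let $Q_s$ be the probability that two random Sylow $s$-subgroups of $G_0$ intersect non-trivially. Burness and Huang prove that $\sum_sQ_s<1$ for every simple group of Lie type other than ${\rm U}_4(2)$ (see \cite[Section 1]{BH2}). Two Sylow $2$-subgroups of $G_0$ intersect trivially only if they are opposite. So, for a Borel subgroup $B_0$,
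\[
Q_3<1-Q_2=|B_0|\,|O_2(B_0)|/|G_0|<1/2.
\]
It remains to see that the fixed point ratios of the bad involutions have sum less than $1/2$. At most four of them are transvections, and $N$ contains at most $7$ transvections, from a class of size at least $120$. In the orthogonal case $zz'$ is a product of two transvections only if $n\geqs 12$, and $N$ contains at most $15$ of its more than $2^{19}$ conjugates. In the linear case $|N_0|\leqs 15^m$, and a graph involution has at least $\max\{13888,2^{(n^2-n-4)/2}\}$ conjugates. There are at most four bad graph involutions, and only one bad involution in all when $n=6$. These bounds suffice.
\end{proof}

This completes the proof of Theorem \ref{t:A}.

\section{Proof of Theorem \ref{t:B}}\label{s:B}

We may ignore finitely many groups. If $N=H$ then Theorem \ref{t:bh} applies, and if $p\nmid|G_0|$ then Proposition \ref{p:cop} applies.

\subsection{Alternating groups}

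By Proposition \ref{p:alt} we may assume $n=p+w$ with $w<p$ and $p\geqs 11$. Take two lines $V_1,V_1'$ whose intersection $I$ has size $k$. Then $w-p+k$ points lie on neither line.

Suppose $G=S_{2p-1}$. If $k\geqs 3$, some transposition fixes both lines pointwise. If $k\leqs 2$, the two lines have non-trivial automorphisms that preserve $I$ and agree on it. So $b(G,N)>2$.

In the other cases choose $k=p$ if $w=0$, choose $k=3$ if $G=A_{2p-1}$, and otherwise choose $k=p-w+1$. Then $k\geqs 3$, and no non-trivial element of $G$ fixes both lines pointwise. So it suffices to make the two groups induced on $I$ intersect trivially.

If $k\leqs p-2$, let $I$ be an arithmetic progression in both lines. Its stabiliser in each affine group has order $2$, and we arrange for the two involutions to differ. If $k\geqs p-1$, let $L$ be the group induced on $I$ from $V_1$. Obtain the second line by applying a $3$-cycle $\tau$ on a three-term progression in $I$. For $y\in L\cap L^\tau$, the commutator $y^{-1}\tau y\tau^{-1}\in L$ moves at most six points, so it is trivial. Thus $y$ preserves the progression and commutes with $\tau$, which forces $y=1$.

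\subsection{Defining characteristic}

\begin{prop}\label{p:def2}
Suppose $p=r$ and $N\ne H$, with $G_0\ne G_2(2)',{}^2G_2(3)'$. Then $b(G,N)=2$ if and only if $G$ is one of the groups excluded in Theorem \ref{t:B}(ii).
\end{prop}

\begin{proof}
Use the notation of Section \ref{ss:def}. After conjugating, $H=P{:}R$ with $R\leqs\Sigma$, and $N=P{:}D_1$ with $D_1=N_{D\cap G}(R)$. Let $n_0$ represent the longest element of the Weyl group. If $N\cap N^g=1$ then $P^g$ is opposite to $P$. So $b(G,N)=2$ if and only if $D_1\cap D_1^{n_0y}=1$ for some $y\in D\cap G$. Assume that this holds.

Put $Z=C_{T\cap G}(R)$, except that when $G$ involves triality we take the subgroup of $C_{T\cap G}(R)$ fixed by all the graph automorphisms. Then $Z\leqs D_1$ is normalised by $n_0$ and by $D\cap G$, so $Z=1$.

If $G_0$ is a Suzuki or Ree group, or has type $B_2$ or $F_4$ with $p=2$, then $Z$ has a subgroup of order $p^{f'}-1$, where $f'=f_{p'}$. So $p=2$ and $f'=1$, which rules out the Suzuki and Ree groups. If $G_0={}^3D_4(2^f)$ then $7$ divides $|Z|$. In the other cases let $\F_{q_1}$ be the subfield of $\F_q$ fixed by $R$ and let $\alpha$ be the highest root. Then $Z$ contains the image of $\alpha^\vee(\F_{q_1}^\times)$. So $q_1=2$, or $G_0={\rm L}_2(q)$ and $q_1=3$.

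In every case, then, $f$ is a power of $p$, and the image of $G$ in $\Sigma$ is a $p$-group unless $G$ involves triality. Without triality, $Z=1$ implies that $D_1$ is a $p$-group, contrary to $N\ne H$.

Hence $G_0=\O_8^+(2^f)$, with $f$ a power of $2$. Also $G/G_0\leqs\Sigma=\la\phi\ra\times\la\gamma,\tau\ra$ contains the triality $\tau$ and projects onto $\la\phi\ra$. We may choose $n_0$ to centralise $\Sigma$ and invert $T$. If $G/G_0=\Sigma$ then $N=H$. If $f=1$ and $G/G_0=\la\tau\ra$, then $D_1=D\cap G$ has order $3$, so $b(G,N)>2$. There remain the groups $\la\phi,\tau\ra$ and $\la\phi\gamma,\tau\ra$ with $f\geqs 2$, which are those in the statement.

Conversely, let $\alpha_2$ be the central simple root, let $\omega$ be a primitive element and put $t=\alpha_1^\vee(\omega)\alpha_2^\vee(\omega)$. In the first group $D_1=\la\phi,\tau\ra$, and $D_1\cap D_1^t=C_{D_1}(t)=1$. In the second, $D_1=Z_1{:}\la\phi\gamma\ra$, where $Z_1\leqs T$ has order $3$, has trivial $\alpha_2$-coordinate and satisfies $Z_1\cap Z_1^\tau=1$. An element of $D_1\cap D_1^{\tau t}$ has image in $\la\phi^2\ra$. Comparing $\alpha_2$-coordinates shows that this image is trivial, so $D_1\cap D_1^{\tau t}=1$. In both groups $N\ne H$ and $n_0$ normalises $D_1$.
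\end{proof}

\subsection{Exceptional groups and ${\rm L}_2(q)$}

From now on $p\ne r$. If $G_0$ is exceptional, then Lemma \ref{l:two} and the results quoted in Proposition \ref{p:ex} give $|N_0|=O(q^k)$, where $k=1,1,2,4,2,4,8,13,14$ in the order of Table \ref{tab:beta}. Since $2k<\beta$, the bound \eqref{e:crude} shows that $\Qh_2(N_A(P))\to0$.

Let $G_0={\rm L}_2(q)$. If $p$ is odd and prime to $|G:G_0|$, then $N$ is the normaliser of a maximal torus. By \cite[Proposition 4.1]{Bur21}, $b(G,N)=3$ in case (iv) of Theorem \ref{t:B}, and $b(G,N)=2$ otherwise.

If $p$ is odd and divides $|G:G_0|$, then $q=q_0^p$ and $|N\cap G_0|\leqs 2p(q_0+1)$. If $p=2$ and $N\ne H$, then either $|N_0|=12$, or $N_0=P$ and $q$ is a proper odd power of some $q_0$, so that $|P|\leqs q_0+1$. In all these cases $|N\cap G_0|=O(fq^{1/3})$. As $\beta=3/2$, the bound \eqref{e:crude} gives $\Qh_2(N)\to0$.

\subsection{Classical groups}

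Assume $G_0\ne{\rm L}_2(q)$. If $G_0={\rm L}_3^\e(q)$ and $p=(q-\e)_3=3$, then $|N|=O(f)$ and the result is clear. Otherwise, for odd $p$, we use the notation of Section \ref{ss:class}. We call $W$ \emph{small} if $w\leqs 1$, or if $V$ is orthogonal and $w=2$. For $p=2$ we put $M=N$. The next lemma uses standard comparisons of dimensions, as in \cite{LSh,BT}.

\begin{lem}\label{l:asym}
If $p=2$, or if $W$ is small, then $\Qh_2(M)\to0$ as $|G_0|\to\infty$.
\end{lem}

\begin{proof}
By passing to subsequences, we may assume that $n\to\infty$, or that $n$ is fixed and $q\to\infty$.

\case{Case 1. $n\to\infty$.} Here $|M|\leqs q^{O(n\log n)}$, while elements of prime order outside ${\rm PGL}(V)$ have classes of size at least $q^{n^2/5}$. So their contribution tends to $0$.

Let $x\in M\cap{\rm PGL}(V)$ have prime order, and let $s$ be the codimension of its largest eigenspace over the algebraic closure. By \cite[Corollary 3.38]{B07}, $|x^{G_0}|>q^{ns/4}$ for large $n$. For odd $p$, each block on which $x$ does not act as the corresponding scalar contributes at least $d/2$ to $s$. So there are at most $2s/d$ such blocks. There are at most $m^2q^{4d}$ choices for each of them together with the action of $x$ on it, and at most $q^8$ choices for the action on $W$. Hence there are at most $(nq)^{Cs}$ such elements $x$, for an absolute constant $C$. The same holds for $p=2$, since $M\cap{\rm PGL}(V)$ preserves a decomposition into subspaces of dimension at most $2$ (see \cite{CF}). Finally $\sum_{s\geqs1}(nq)^{2Cs}q^{-ns/4}\to0$.

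\case{Case 2. $n$ is fixed.} Let $\mathbf G$ be the ambient adjoint group, with rank $l\geqs 2$ and root system $\Phi$. Then $|M|=O(fq^l)$. For odd $p$, the group $M$ normalises the maximal torus $\mathbf S=C_{\mathbf G}(J)^\circ$.

Field and graph-field automorphisms of prime order $s$ have classes of size $\gg q^{(1-1/s)\dim\mathbf G}$, and triality automorphisms have classes of size $\gg q^{14}$. Their contribution tends to $0$, except possibly for field and graph-field involutions of ${\rm L}_3(q)$. But $M$ contains only $O(fq)$ of those. For odd $p$ this follows from the Lang--Steinberg theorem in $\mathbf S$, and for $p=2$ from $|H|=O(fq)$, since $q$ is a square.

If $p=2$, the elements of odd order in $M\cap\tilde G$ are negligible by Lemma \ref{l:two} and the proof of Proposition \ref{p:2}. The remaining involutions lie in a $2$-group of semisimple automorphisms of $\mathbf G$, which normalises a maximal torus $\mathbf S$ defined over $\F_q$ \cite[II.5.16]{SS}. So for every $p$ we are left with algebraic automorphisms that normalise $\mathbf S$.

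If $\Psi\ne\Phi$ is a set of roots spanning a subspace of codimension $k$, then $|\Phi\setminus\Psi|\geqs 2k+2$. Indeed, the roots outside a proper subspace span the whole space, and $|\Phi|\geqs 2l+2$. There are $O(q^k)$ rational elements of $\mathbf S$ whose centraliser has root system $\Psi$. Their classes have size $\gg q^{2k+2}$ and meet $\mathbf S$ in $O(1)$ elements. So the classes that meet $M$ only inside $\mathbf S$ contribute $O(q^{-2})$.

Boundedly many classes remain. Let $x\notin\mathbf S$ have prime order and put $k=\dim[\mathbf S,x]\geqs 1$. The coset $\mathbf Sx$ contains $O(q^k)$ rational elements of this order. Let $\mathfrak m$ be the sum of the root spaces. The tangent space to $x^{\mathbf G}$ contains the direct sum of the tangent space to $x^{\mathbf S}$ and $[\mathfrak m,x]$. Since $x$ moves at least $2k+2$ roots, $\dim x^{\mathbf G}\geqs 2k+1$. So each of these classes contributes $O(q^{-1})$.
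\end{proof}

It remains to treat odd $p$ when $W$ is not small. Put $U=V_1\perp\dots\perp V_m$, so $\dim U\geqs n/2$ and $d\geqs 3$. Let $W'$ be the graph of a link $\varphi\colon W\to V_1$ and put $U'=(W')^\perp$. In the linear case let $\varphi$ be any injective map and put $U'=U$. Let $Y$ be the stabiliser in $A$ of the pairs $(U,W)$ and $(U',W')$. No duality preserves both pairs, and $G_0\ne{\rm PSp}_4(q),{\rm P\O}_8^+(q)$, so $Y\leqs\PG(V)$. As in Step 2 of Proposition \ref{p:main}, $Y$ embeds in both $\PG(U)$ and $\PG(U')$.

Choose frames on $U$ and $U'$ uniformly and independently. They give two frames of $V$, whose joint stabiliser lies in $Y$. By the Cauchy--Schwarz inequality, the probability that this stabiliser is non-trivial is at most
\begin{equation}\label{e:cs}
\Big(\sum_X\fpr(X|_U)^2\Big)^{1/2}\Big(\sum_X\fpr(X|_{U'})^2\Big)^{1/2}\leqs\Qh_2(M_U),
\end{equation}
where $X$ runs over the subgroups of $Y$ of prime order and $M_U$ is a frame stabiliser in $\PG(U)$. By Lemma \ref{l:asym} this tends to $0$, unless $U$ has type ${\rm O}_4^-(q)$. (For type ${\rm O}_6^\pm(q)$ we apply the lemma to ${\rm L}_4^\pm(q)$.)

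In the last case $n\in\{7,8\}$, and $\PG(U)={\rm P\Gamma L}_2(q^2)$ acts with stabiliser $M_U=C_{q^2+1}{:}C_{4f}$. The subgroups of odd order contribute $o(1)$ to $\Qh_2(M_U)$. The involutions in $M_U$ lie in ${\rm PGL}_2(q^2)$ and have fixed point ratio $O(q^{-2})$. Now $Y$ preserves either the proper subspace $\varphi(W)$ of $U$, or a form of plus type on $U$ up to scalars. So $Y$ does not contain ${\rm L}_2(q^2)$. By Dickson's list of subgroups, its images on $U$ and $U'$ contain only $O(q^2)$ involutions of ${\rm PGL}_2(q^2)$. Hence the left side of \eqref{e:cs} again tends to $0$. This completes the proof of Theorem \ref{t:B}.

\section{Proof of Theorem \ref{t:C}}

We use the colouring method for product actions (see \cite{BC}), with the following results of Halasi and Podoski \cite[Theorem 2.3 and Corollary 2.4]{HP}. If a permutation group has no section $A_t$, where $t\geqs 3$, or if its order is not divisible by $t$, then its domain has a $t$-colouring with trivial stabiliser.

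By passing to $G/R$ we may assume $R=1$. Then the socle $L=T_1\times\dots\times T_k$ is a product of non-abelian simple groups of order divisible by $p$, and $C_G(L)=1$. Write $N=N_G(H)$. Replacing $G$ by $LN$, we may assume that $G/L$ has a normal Sylow $p$-subgroup.

Let $A_i$ be the almost simple group induced on $T_i$ by $N_G(T_i)$, and let $\O_i={\rm Syl}_p(A_i)$. The image of $N_H(T_i)$ is a member of $\O_i$, and $T_i$ is transitive on $\O_i$. So $G$ acts transitively on $\prod_i\O_i$, and $N$ fixes a point. It suffices to find a base of size $4$ for this action.

Such a base amounts to a choice of a tuple in $\O_i^4$ for each $i$. We regard the $G$-orbit of this tuple as the colour of $T_i$. On a $G$-orbit $X$ of factors, the available colours correspond to the orbits of $A_i$ on $\O_i^4$. For each $X$ we will choose the colours so that the stabiliser of our tuples centralises every factor in $X$.

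Put $t=\max\{p,5\}$. The group induced on $X$ has a normal Sylow $p$-subgroup, so it has no section $A_t$. Thus $X$ has a $t$-colouring with trivial stabiliser, and we are done if $A_i$ has at least $t$ regular orbits on $\O_i^4$. If $A_i$ has a base of size $3$, then appending an arbitrary fourth point gives at least $|\O_i|\geqs t$ regular orbits.

By Theorem \ref{t:A}, we may therefore assume that $T_i={\rm L}_2(p^f)$, that $p\nmid|A_i:T_i|$ and that $f$ is not a power of $p$. Now $\O_i$ is the projective line. Consider the tuples $(\infty,0,1,\lambda)$, where $\lambda$ has degree $f$ over $\F_p$. They give at least as many regular orbits as there are monic irreducible polynomials of degree $f$ over $\F_p$, and hence at least $p$. This suffices if $p\geqs 5$.

Suppose $p\leqs 3$, and mark one factor in each $H$-orbit on $X$. The group $G$ permutes these orbits as a $p'$-group. So we can give the marked factors the $p$ regular colours above in such a way that the stabiliser fixes every $H$-orbit. There are at least six further colours, given by tuples with exactly three distinct entries. Use five of them on the unmarked factors, following a $5$-colouring of $X$ with trivial stabiliser.

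Let $y$ stabilise the resulting tuples. It centralises each marked factor, and therefore normalises every factor in $X$. For $h\in H$, the commutator $[y,h]$ lies in $HL$ and normalises these factors. Since $p\nmid|A_i:T_i|$, it induces inner automorphisms on them. As $y$ is trivial on one factor of each $H$-orbit, it follows that $y$ is inner on every factor in $X$. Finally, $y$ fixes three distinct points of each projective line, so it centralises every factor in $X$. This completes the proof. \qed

\end{document}
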